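# Learning Query Selectivities in Time Polynomial in the Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

A training set $\mathcal Z=\{(R_1,s_1),\dots,(R_n,s_n)\}$ records random rectangles in $\mathbb R^d$ and their selectivities under an unknown data distribution. The task is to predict the selectivity of a new rectangle with root-mean-square error $\delta$. Agarwal, Raychaudhury, Sintos and Yang fit a distribution to $\mathcal Z$ in time exponential in $d$. They asked which conditions on the data and the queries would allow polynomial time.

We show that no condition on the data is needed. If a query chooses its intervals independently and leaves each attribute unconstrained with at least constant probability, then selectivities can be learned in time $\mathrm{poly}(d,1/\delta)$. The interval distributions are arbitrary and unknown, and the labels may be noisy. As a consequence, coverage functions are learnable in fully polynomial time under every product distribution, where the earlier bound was quasi-polynomial.

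Our predictor is not itself a data distribution. We show that a distribution can be computed in time $(d/\delta)^{\mathrm{poly}(1/\delta)}$, and that computing one in time $\mathrm{poly}(d,1/\delta)$ would imply $\mathsf{NP}=\mathsf{RP}$. Finally, we classify the workloads that apply one fixed finite predicate distribution independently to every attribute. Each is either learnable in fully polynomial time or as hard as learning juntas.

## 1 Introduction

A query optimizer has to guess what fraction of a table a query will return. Query-driven estimators make this guess from past queries and their answers, without reading the table. Hu et al. [15] proved that such estimators generalize from a bounded number of training queries.

Agarwal et al. [1] then addressed computation. They fit a discrete distribution to $n$ labeled rectangles, with excess error $\delta$, in time $O((n+\delta^{-d})\delta^{-2}\,\mathrm{polylog}\,n)$. They also showed that the problem is $W[1]$-hard in $d$ for worst-case training sets. Tables with many attributes are a main motivation for learned estimators, so they closed by asking which properties of the data and query distributions permit a running time polynomial in $d$.

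The traditional remedy is to assume that the attributes of the *data* are independent. We show that an independence assumption on the *queries* suffices, however the data are correlated.

The closest earlier result is due to Feldman and Kothari [11]. In our language, they treat binary attributes that have one possible predicate each. Their algorithm is fully polynomial when each predicate is included independently with probability $1/2$. If the smallest bias is $p$, its cost grows as $(1/p)^{O(\log(1/\delta))}$, and for arbitrary product distributions they obtain $d^{O(\log(1/\delta))}$. These bounds are quasi-polynomial in the common situation where a query mentions a few of many attributes.

**Problem Statement.** A *query* is a rectangle $R=I_1\times\dots\times I_d$, where each $I_i\subseteq\mathbb R$ is an interval. The query *omits* attribute $i$ if $I_i=\mathbb R$. A *data distribution* $\mathcal D$ is any probability measure on $\mathbb R^d$, and $s_{\mathcal D}(R)=\mathcal D(R)$ is the *selectivity* of $R$.

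A *workload* $\mathcal Q$ is a distribution on queries. It is a *product workload* if $I_1,\dots,I_d$ are independent. It is a *$\rho$-product workload* if, in addition, each attribute is omitted with probability at least $\rho$.

The training set consists of independent pairs $(R,s)$ with
$$R\sim\mathcal Q,\qquad s\in[0,1],\qquad \mathbb E[s\mid R]=s_{\mathcal D}(R).$$
Thus a label may be exact, or may only say whether one random row satisfies the query. The learner knows $\rho$, but knows neither $\mathcal D$ nor $\mathcal Q$, and it cannot choose queries. It must output a *predictor* $\hat s$ with
$$\mathrm{err}(\hat s):=\Big(\mathbb E_{R\sim\mathcal Q}\big(\hat s(R)-s_{\mathcal D}(R)\big)^2\Big)^{1/2}\le\delta .$$

Throughout, $\delta,\rho\le 1/2$. Time bounds cover both training and one evaluation of $\hat s$, so they also bound $n$. Upper bounds count operations on real numbers and treat the diagonalization of a symmetric matrix as a polynomial-time primitive. No eigenvalue gaps are assumed.

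**Our results.** The main result (Theorem 8) is an algorithm that learns the selectivities of every data distribution, under every $\rho$-product workload, in time
$$d^{O(1)}\,\delta^{-O(\log(1/\rho))}.$$
For constant $\rho$ this is polynomial in both $d$ and $1/\delta$. Section 2 gives the algorithm for a known finite workload, and Section 3 removes that restriction.

Section 4 contains three extensions.

- The same bound holds when each attribute is a point in constant dimension and its predicates are balls, halfspaces or other simple semi-algebraic sets (Theorem 9).
- For one-sided intervals, no lower bound on the omission probability is needed (Theorem 10). This gives a fully polynomial learner for coverage functions under all product distributions.
- For constant $\rho$, an explicit data distribution of size $O(\delta^{-2})$ and error $\delta$ can be computed in time $(d/\delta)^{\mathrm{poly}(1/\delta)}$ (Theorem 11).

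Section 5 shows the limits of these results. Computing an explicit distribution in fully polynomial time is $\mathsf{NP}$-hard, even for a $1/2$-product workload with exact labels (Theorem 12). If either independence or omission is dropped from Theorem 8, prediction becomes as hard as learning juntas. This follows from a classification of all powers of a fixed finite predicate distribution (Theorem 13).

## 2 Basic Algorithm

In this section, attribute $i$ has a finite set $X_i$ of values, a finite set $Y_i$ of predicates (subsets of $X_i$), and a distribution $\mathcal Q_i$ with full support on $Y_i$. All of these are known, and $|X_i|,|Y_i|\le q$. A query is $y=(y_1,\dots,y_d)\sim\prod_i\mathcal Q_i$.

Let $H_i=L_2(\mathcal Q_i)$. Let $\mathbf 1\in H_i$ be the constant function, and let $N_i$ be the orthogonal projector onto the mean-zero functions. Functions of $y$ form the space $H_1\otimes\dots\otimes H_d$. For a value $a\in X_i$, write
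$$g_{i,a}(y_i)=\mathbb 1(a\in y_i),\qquad g_{i,a}=\mu_{i,a}\mathbf 1+v_{i,a},\qquad v_{i,a}=N_ig_{i,a}.$$
For a data point $x$, we abbreviate $g_{i,x_i},\mu_{i,x_i},v_{i,x_i}$ to $g_i,\mu_i,v_i$. Then $\|g_i\|^2=\mu_i$ and $\|v_i\|^2=\mu_i(1-\mu_i)$. The selectivity function is
$$F=\mathbb E_x[g_1\otimes\dots\otimes g_d].$$
A point with some $\mu_i=0$ contributes nothing, so we discard such points. Hence $\mathbb E_x$ integrates against a measure of total mass at most one.

We make two assumptions on the workload, where $c\ge1$ is a parameter.

- **(A1)** We are given mean-zero functions $h_i:Y_i\to[-1,1]$ such that $\ell_{i,a}:=\langle h_i,g_{i,a}\rangle\ge\rho(1-\mu_{i,a})$ whenever $\mu_{i,a}>0$.
- **(A2)** For every $i$ and every integer $j\ge1$, any set of functions $g_{i,a}$ at pairwise distance more than $2^{-j}$ has at most $2^{cj}$ members.

If attribute $i$ is omitted with probability $\pi\ge\rho$, then $h_i(y_i)=\mathbb 1(y_i=X_i)-\pi$ satisfies (A1), because $\ell_{i,a}=\pi(1-\mu_{i,a})$.

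For a sufficiently large absolute constant $c_1$, set
$$\theta=\frac{\sqrt\rho}{2},\qquad k=\lceil2\log_2(1/\delta)\rceil,\qquad \tau=\Big(\frac{\delta\theta^k}{c_1d}\Big)^3 .$$
We allow slightly biased labels. The function $\Phi(y)=\mathbb E[s\mid y]$ need only satisfy
$$\|\Phi-F\|\le\tau^2/8. \tag{1}$$

**Notation.** The operator $uv^*$ maps $w$ to $\langle v,w\rangle u$. We use $\preceq$ for the positive semidefinite order, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $P_W$ for the orthogonal projector onto $W$. The *compression* of $C$ to $W$ is $P_WCP_W$, viewed as an operator on $W$. An operator on some of the attributes is extended by the identity on the others. We put $N_S=\bigotimes_{i\in S}N_i$ and $h_S=\prod_{i\in S}h_i$.

Let $T_\beta$ act as $\mathbf 1\mathbf 1^*+\beta N_i$ on every attribute. Each function $\Psi$ has an orthogonal decomposition $\Psi=\sum_r\Psi^{=r}$ with $T_\beta\Psi=\sum_r\beta^r\Psi^{=r}$. We first learn the damped function
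$$T_\theta F=\mathbb E_x[f_1\otimes\dots\otimes f_d],\qquad f_i=\mu_i\mathbf 1+\theta v_i,$$
and undo the damping at the end. Write $f_{\le t}$ and $f_{>t}$ for the partial tensor products, and $\mu_{>t}=\prod_{i>t}\mu_i$. Note that $\|f_i\|^2\le\mu_i\le1$.

The plan is to build, one attribute at a time, a subspace of polynomial dimension that nearly contains $T_\theta F$. The second moment of $f_{\le t}$ would tell us which directions to keep. However, it is quadratic in each attribute, while a query tests each attribute only once. Section 2.1 constructs an upper bound on the second moment that we can estimate. This bound may have too many large eigenvalues, and Section 2.2 gives a way to recognize the spurious ones.

### 2.1 An observable bound on the second moment

For $y\in Y_i$, let $\kappa_y\in H_i$ be the mean-zero function $\mathbb 1_{\{y\}}/\mathcal Q_i(y)-\mathbf 1$. For every $\phi\in H_i$,
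$$\mathbb E_y[\phi(y)\kappa_y]=N_i\phi,\qquad\langle\phi,\kappa_y\rangle=(N_i\phi)(y).$$
Define the symmetric operators
$$\Gamma_i(y_i)=\mathbf 1\mathbf 1^*+\theta(\kappa_{y_i}\mathbf 1^*+\mathbf 1\kappa_{y_i}^*)+\tfrac14h_i(y_i)N_i,$$
$$\Gamma_{\le t}(y)=\bigotimes_{i\le t}\Gamma_i(y_i),\qquad \Sigma_t(\Psi)=\mathbb E_y[\Psi(y)\Gamma_{\le t}(y)].$$
A training pair $(y,s)$ gives the unbiased estimate $s\,\Gamma_{\le t}(y)$ of $\Sigma_t(\Phi)$.

**Lemma 1.** $\Sigma_t(F)\succeq\mathbb E_x[\mu_{>t}\,f_{\le t}f_{\le t}^*]$.

*Proof.* By independence, $\Sigma_t(F)=\mathbb E_x[\mu_{>t}\bigotimes_{i\le t}C_i]$, where
$$C_i=\mathbb E_{y_i}[g_i\Gamma_i]=\mu_i\mathbf 1\mathbf 1^*+\theta(v_i\mathbf 1^*+\mathbf 1v_i^*)+\frac{\ell_i}4N_i=\frac{f_if_i^*}{\mu_i}+\Big(\frac{\ell_i}4N_i-\frac{\theta^2v_iv_i^*}{\mu_i}\Big).$$
By (A1), $\ell_i/4\ge\theta^2(1-\mu_i)=\theta^2\|v_i\|^2/\mu_i$. The term in parentheses is therefore positive semidefinite, and $C_i\succeq f_if_i^*$. Tensor products preserve this order among positive semidefinite operators. ∎

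For $S\subseteq[d]$, define the *weight*
$$w_S=\langle F,h_S\rangle=\mathbb E_x\Big[\prod_{i\in S}\ell_i\prod_{i\notin S}\mu_i\Big].$$
Let $T=T_{1/\sqrt2}$. On one attribute, $T(I+N_i)T=I$. Taking tensor products gives
$$\sum_{S\subseteq[t]}TN_ST=I. \tag{2}$$

**Lemma 2.** For every $\Psi$ there are symmetric operators $B_S(\Psi)$ on the attributes $[t]\setminus S$ such that
$$\Sigma_t(\Psi)=\sum_{S\subseteq[t]}T\big(N_S\otimes B_S(\Psi)\big)T,\qquad \sum_{S\subseteq[t]}\|B_S(\Psi)\|_{\mathrm F}^2\le\|\Psi\|^2 .$$
Moreover:

1. $\|B_S(F)\|\le\sqrt{w_S}$.
2. $\|\Sigma_t(\Psi)\|\le\|\Psi\|$.
3. $\mathbb E_y\langle u,\Gamma_{\le t}(y)u'\rangle^2\le1$ for all unit vectors $u,u'$.

*Proof.* Put $O_i(y_i)=\mathbf 1\mathbf 1^*+\sqrt2\,\theta(\kappa_{y_i}\mathbf 1^*+\mathbf 1\kappa_{y_i}^*)$, so that $\Gamma_i=T(O_i+\frac12h_iN_i)T$. Expanding the tensor product gives the decomposition, with
$$B_S(\Psi)=2^{-|S|}\,\mathbb E_y\Big[\Psi(y)\,h_S(y)\bigotimes_{i\in[t]\setminus S}O_i(y_i)\Big].$$
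The map $\Psi\mapsto(B_S(\Psi))_S$ is a tensor product of maps on single attributes. For $i>t$ the map is expectation. For $i\le t$ it sends $\phi=\mu\mathbf 1+v$, where $v=N_i\phi$, to the pair $(\mathbb E[\phi O_i],\frac12\mathbb E[\phi h_i])$. This pair has squared norm
$$\mu^2+4\theta^2\|v\|^2+\tfrac14\langle h_i,v\rangle^2\le\mu^2+(\rho+\tfrac14)\|v\|^2\le\|\phi\|^2.$$
A tensor product of contractions between Hilbert spaces is a contraction. This proves the Frobenius bound.

For (1), consider the contribution of one point $x$. An attribute in $S$ gives the factor $\ell_i/2\le\sqrt{\ell_i}$. Every other attribute gives a factor of norm at most $\|g_i\|=\sqrt{\mu_i}$. Now apply the triangle inequality and Cauchy–Schwarz to $\mathbb E_x$.

For (2), note that $-\|\Psi\|N_S\preceq N_S\otimes B_S(\Psi)\preceq\|\Psi\|N_S$, and use equation (2).

For (3), let $\psi(y)=\langle u,\Gamma_{\le t}(y)u'\rangle$. Then $\|\psi\|^2=\langle u,\Sigma_t(\psi)u'\rangle\le\|\psi\|$. ∎

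### 2.2 Frequent sets and roughness

By Lemma 2, only sets of large weight contribute large terms to $\Sigma_t(F)$. We list these sets by a level-wise search, as in [2, 11].

Start with $\mathcal S=\{\emptyset\}$. For each $S\in\mathcal S$ and each untested set $S'=S\cup\{i\}$, estimate $w_{S'}$ to within $\tau^2/4$. Add $S'$ to $\mathcal S$ if the estimate is at least $3\tau^2/4$. Until Lemma 7, we assume that all estimates have their stated accuracy.

**Lemma 3.** The family $\mathcal S$ contains every $S$ with $w_S\ge\tau^2$, and $M:=|\mathcal S|\le5\tau^{-4}$.

*Proof.* Since $h_i\le1$, we have $0\le\ell_i\le\mu_i$. So $w_S$ cannot increase when $S$ grows, and the search reaches every set of weight at least $\tau^2$.

Each nonempty member of $\mathcal S$ has weight at least $\tau^2/2$. The functions $h_S$ are orthogonal and have norm at most one, so Bessel's inequality gives $\sum_Sw_S^2\le\|F\|^2\le1$. ∎

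For $S\in\mathcal S$, the factor $N_S$ still has rank as large as $(q-1)^{|S|}$. We use (A2) to show that the data occupy few of these directions.

Fix $i$ and let $j^*=\lceil\log_2q\rceil+1$. Define nested subspaces $\{0\}=G_0\subseteq\dots\subseteq G_{j^*}$ as follows. For $1\le j<j^*$, greedily choose a maximal set of functions $g_{i,a}$ at pairwise distance more than $2^{-j}$. Let $G_j$ be spanned by $G_{j-1}$ and the corresponding $v_{i,a}$. Let $G_{j^*}$ consist of all mean-zero functions.

Let $\Pi_j$ project onto $G_j\cap G_{j-1}^\perp$. The *roughness operators* are
$$\Omega_i=\sum_{j=1}^{j^*}2^j\,\Pi_j,\qquad\Omega_S=\bigotimes_{i\in S}\Omega_i .$$

**Lemma 4.** Every data point satisfies $\langle f_i,\Omega_if_i\rangle\le1$. For every $S$ and every $\gamma\in(0,1]$, there is a projector $U_S$ on the attributes $S$, of rank at most $\gamma^{-(c+1)}$, with
$$N_S\preceq U_S+\gamma\,\Omega_S .$$

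*Proof.* The vector $v_i$ is within distance $2^{1-j}$ of $G_{j-1}$, so $\|\Pi_jv_i\|\le2^{1-j}$. Hence
$$\langle f_i,\Omega_if_i\rangle\le\theta^2\sum_{j\ge1}2^j4^{1-j}=\rho\le1 .$$

The rank of $\Pi_j$ is at most $2^{cj}$. So the nonzero eigenvalues $\omega$ of $\Omega_i$ satisfy $\sum\omega^{-(c+1)}\le\sum_{j\ge1}2^{-j}=1$. The same inequality follows for $\Omega_S$ by multiplying these sums. At most $\gamma^{-(c+1)}$ eigenvalues of $\Omega_S$ therefore lie in $(0,1/\gamma]$. Let $U_S$ project onto their eigenvectors. The claim follows because $N_S$ is the projector onto the range of $\Omega_S$. ∎

On the first $t$ attributes, we measure roughness by
$$\Omega^{(t)}=\sum_{S\in\mathcal S}\Omega_{S\cap[t]}.$$
Here $\Omega^{(0)}$ is the scalar $M$. Since $\emptyset\in\mathcal S$, we have $\Omega^{(t)}\succeq I$.

### 2.3 The sweep

Let $\lambda=1+1/d$ and $L=M/\tau$. Let $J=1+\lfloor\log_\lambda L\rfloor=O(d\log(1/\tau))$. Starting from $V_0=\mathbb R$, round $t=1,\dots,d$ constructs a subspace $V_t\subseteq H_1\otimes\dots\otimes H_t$.

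1. Set $W=V_{t-1}\otimes H_t$ and diagonalize the compression of $\Omega^{(t)}$ to $W$. For $j\ge0$, let the *band* $W_j$ be spanned by the eigenvectors with eigenvalue in $[\lambda^j,\lambda^{j+1})$.
2. Compute a symmetric estimate $\hat\Sigma$ of the compression of $\Sigma_t(F)$ to $W$, with error at most $\tau$ in operator norm.
3. For each $j<J$, diagonalize the compression of $\hat\Sigma$ to $W_j$. Let $V_{t,j}$ be spanned by the eigenvectors with eigenvalue greater than $3\tau$.
4. Set $V_t=\bigoplus_{j<J}V_{t,j}$.

After the last round, compute an estimate $\tilde F\in V_d$ of $P_{V_d}T_\theta F$ with error at most $\tau$. Return
$$\hat F=\sum_{r\le k}\theta^{-r}\tilde F^{=r}.$$

We truncate each band separately so that a round increases the roughness of a vector by a factor of at most $\lambda$. Over all $d$ rounds, the increase is then a constant factor.

### 2.4 Analysis

**Lemma 5.** For every $t$, $\dim V_t\le J\tau^{-2}(10\tau^{-6})^{c+1}$.

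*Proof.* Write $B_S=B_S(F)$. Let $P_S$ project onto the eigenvectors of $B_S$ with eigenvalue greater than $\tau$. Lemmas 2 and 3 give
$$B_S\preceq\tau I+P_S,\qquad\sum_S\operatorname{rank}P_S\le\tau^{-2},\qquad P_S=0\ \text{ for }S\notin\mathcal S .$$
Apply Lemma 4 with $\gamma=\tau/(2L)\ge\tau^6/10$. For $S\in\mathcal S$ with $S\subseteq[t]$, it gives
$$N_S\otimes P_S\preceq U_S\otimes P_S+\gamma\,\Omega_S .$$
Also $T\Omega_ST\preceq\Omega_S$, because $T$ commutes with $\Omega_S$ and $0\preceq T\preceq I$. Summing over $S$ and using equation (2),
$$\Sigma_t(F)\preceq\tau I+\gamma\,\Omega^{(t)}+K,\qquad K=\sum_ST(U_S\otimes P_S)T .$$
The rank of $K$ is at most $\tau^{-2}\gamma^{-(c+1)}$.

Let $u\in V_{t,j}$ be a unit vector. Steps 2 and 3 give $\langle u,\Sigma_t(F)u\rangle>2\tau$. Since $j<J$, we have $\gamma\langle u,\Omega^{(t)}u\rangle\le\gamma\lambda L\le\tau$. Therefore $Ku\ne0$, and so $\dim V_{t,j}\le\operatorname{rank}K$. ∎

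**Lemma 6.** $\|T_\theta F-P_{V_d}T_\theta F\|^2\le d(3+4J)\tau$.

*Proof.* The spaces $V_t\otimes H_{t+1}\otimes\dots\otimes H_d$ are nested. The squared error is therefore the sum, over all rounds, of the squared norms of the components of $T_\theta F$ that are discarded. We bound these for the bands $j\ge J$ and then for the bands $j<J$.

*Bands $j\ge J$.* Fix $x$ and let $p_t=P_{V_t}f_{\le t}$. We claim that
$$\langle p_t,\Omega^{(t)}p_t\rangle\le\lambda^tM. \tag{3}$$
This holds for $t=0$. In round $t$, put $u=P_Wf_{\le t}=p_{t-1}\otimes f_t$.

Each term of $\Omega^{(t)}$ is the corresponding term of $\Omega^{(t-1)}$ tensored with $I$ or $\Omega_t$. By Lemma 4, the bound $\|f_t\|\le1$, and induction,
$$\langle u,\Omega^{(t)}u\rangle\le\lambda^{t-1}M\le3M .$$
Write $u=\sum_ju_j$ with $u_j\in W_j$. Then $p_t=\sum_{j<J}P_{V_{t,j}}u_j$. The form $\Omega^{(t)}$ has no cross terms between different bands, so
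$$\langle p_t,\Omega^{(t)}p_t\rangle\le\sum_j\lambda^{j+1}\|u_j\|^2\le\lambda\langle u,\Omega^{(t)}u\rangle .$$
This proves (3).

For $j\ge J$ we have $\lambda^j>L$, and hence $\sum_{j\ge J}\|u_j\|^2\le3M/L=3\tau$. This holds for every $x$, and $\|f_{>t}\|\le1$. By the triangle inequality, these bands together carry squared norm at most $3\tau$ of $T_\theta F$.

*A band $j<J$.* Let $W'=W_j\cap V_{t,j}^\perp$. For every unit vector $u\in W'$, Lemma 1 and Steps 2 and 3 give
$$\mathbb E_x[\mu_{>t}\langle u,f_{\le t}\rangle^2]\le\langle u,\Sigma_t(F)u\rangle\le4\tau .$$
Let $b$ belong to an orthonormal basis of $H_{t+1}\otimes\dots\otimes H_d$. By Cauchy–Schwarz,
$$\langle u\otimes b,T_\theta F\rangle^2=\big(\mathbb E_x[\langle u,f_{\le t}\rangle\langle b,f_{>t}\rangle]\big)^2\le4\tau\,\mathbb E_x\frac{\langle b,f_{>t}\rangle^2}{\mu_{>t}} .$$
Maximize over $u$ separately for each $b$, and then sum over $b$. This yields
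$$\|(P_{W'}\otimes I)T_\theta F\|^2\le4\tau\,\mathbb E_x\frac{\|f_{>t}\|^2}{\mu_{>t}}\le4\tau .$$
Each round thus discards squared norm at most $(3+4J)\tau$. ∎

**Lemma 7.** Assume (A1), (A2) and (1). The algorithm runs in time $q^{O(1)}\tau^{-O(c)}$, and with probability at least $0.95$ it returns $\hat F$ with $\|\hat F-F\|\le\delta$.

*Proof.* *Error.* By Lemma 6 and the choice of $\tau$,
$$\|\tilde F-T_\theta F\|^2=O(d^2\tau\log(1/\tau))=O(d^2\tau^{2/3}).$$
For large $c_1$, this is at most $\delta^2\theta^{2k}/2$. Next,
$$\|T_{\sqrt2}\,g_i\|^2=\mu_i^2+2\mu_i(1-\mu_i)\le1,$$
so $\|T_{\sqrt2}F\|\le1$. Consequently $\sum_{r>k}\|F^{=r}\|^2\le2^{-k-1}\le\delta^2/2$, and
$$\|\hat F-F\|^2\le\theta^{-2k}\|\tilde F-T_\theta F\|^2+\delta^2/2\le\delta^2 .$$

*Representation.* Store an orthonormal basis of $V_t$ as a matrix $A_t$ of coordinates in $V_{t-1}\otimes H_t$. The compression $C^{(t)}$ of a product operator $C_1\otimes\dots\otimes C_t$ to $V_t$ satisfies
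$$C^{(t)}=A_t^{\top}(C^{(t-1)}\otimes C_t)A_t .$$
Its compression to $W$ is $C^{(t-1)}\otimes C_t$. This handles $\Gamma_{\le t}(y)$, and also $\Omega^{(t)}$, which is a sum of $M$ product operators.

For $u\in V_d$, we have
$$(T_\beta u)(y)=\Big\langle u,\bigotimes_i(\mathbf 1+\beta\kappa_{y_i})\Big\rangle .$$
The analogous recursion for vectors computes this polynomial in $\beta$, whose coefficients are the values $u^{=r}(y)$. In particular, we can evaluate $\hat F$. By Lemma 5, all matrices have size $q^{O(1)}\tau^{-O(c)}$.

*Sampling.* The three kinds of estimates are empirical means of
$$s\,h_S(y),\qquad s\,\langle u,\Gamma_{\le t}(y)u'\rangle,\qquad s\,(T_\theta u)(y),$$
where $u,u'$ range over the relevant orthonormal basis. Each of these variables has second moment at most one. For the middle one, this is part (3) of Lemma 2.

Using $\Phi$ in place of $F$ introduces a bias of at most $\tau^2/8$, measured in absolute value, operator norm and Euclidean norm respectively. For the middle one, this is part (2) of Lemma 2.

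There are $O(d\tau^{-4})$ estimation tasks, and we use fresh samples for each. A task with $m$ entries and $n'$ samples has expected squared Euclidean error at most $m/n'$ about its mean. By Markov's inequality and a union bound, $q^{O(1)}\tau^{-O(c)}$ samples make all estimates accurate with probability $0.95$. We stop if the size bound of Lemma 3 or Lemma 5 is ever exceeded. ∎

## 3 The General Algorithm

Now let $\mathcal Q$ be an unknown $\rho$-product workload of rectangles. We reduce to Section 2, using the fact that the tolerance (1) does not depend on $q$. Let $\tau$ be the parameter for error $\delta/2$ and omission probability $\rho/2$, and let $\xi=\tau^4/128$.

**Discretizing the data.** Draw $m=O((d/\xi)\log(d/\xi))$ queries. Call two values of attribute $i$ equivalent if they lie in the same sampled intervals. There are $O(m)$ classes. Let $X_i$ contain one representative of each.

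The $\varepsilon$-net theorem [14] states that, in a range space of constant VC dimension, $O(\varepsilon^{-1}\log(1/(\varepsilon\phi)))$ random samples hit every range of probability at least $\varepsilon$, except with probability $\phi$. Apply it, with $\varepsilon=\xi/d$ and $\phi=1/(100d)$, to the ranges
$$\{I:\ I\text{ contains exactly one of }a,b\},\qquad a,b\in\mathbb R .$$
With probability $0.99$, on every attribute, any two equivalent values are separated by a random interval with probability at most $\xi/d$.

Move each coordinate of each data point to its representative, and let $F$ be the resulting selectivity function. A union bound over the attributes gives
$$\mathbb E_{\mathcal Q}(s_{\mathcal D}-F)^2\le\mathbb E_{\mathcal Q}|s_{\mathcal D}-F|\le\xi .$$

Replace each interval $I_i$ by its *trace* $y_i=I_i\cap X_i$. There are $q=O(m^2)$ possible traces, and $F$ depends only on $y$. Let $\Phi(y)=\mathbb E[s\mid y]$. Jensen's inequality gives $\mathbb E_{\mathcal Q}(\Phi-F)^2\le\xi$.

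**Estimating the workload.** Let $n_0$ bound the number of samples in Lemma 7 for this $q$ and $c=4$. Put $\xi'=\min\{\xi,1/(100n_0)\}$. From $m'=\mathrm{poly}(dq/\xi')$ further queries, compute the empirical distribution $\hat{\mathcal Q}_i$ of each trace, and let $Y_i$ be its support. With probability $0.99$, the product $\hat{\mathcal Q}=\prod_i\hat{\mathcal Q}_i$ is within total variation distance $\xi'$ of the true law of $y$.

We check the assumptions for $\hat{\mathcal Q}$. Each attribute is omitted with probability at least $\rho-\xi\ge\rho/2$, which gives (A1). Also $\mathbb E_{\hat{\mathcal Q}}(\Phi-F)^2\le2\xi=(\tau^2/8)^2$, which gives (1).

For (A2), consider the nondecreasing function
$$\varphi(a)=\Pr[y_i\cap(-\infty,a]\neq\emptyset]+\Pr[y_i\subseteq(-\infty,a)],$$
which takes values in $[0,2]$. For $a<b$ in $X_i$, we have $\|g_{i,a}-g_{i,b}\|^2\le\varphi(b)-\varphi(a)$. A set at pairwise distance more than $2^{-j}$ therefore has at most $2\cdot4^j+1\le2^{4j}$ members.

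**Learning.** Run the basic algorithm for $\hat{\mathcal Q}$ on fresh training pairs. Lemma 7 would apply if $y$ were drawn from $\hat{\mathcal Q}$ and $s$ from its true conditional law given $y$. The actual input is within total variation distance $n_0\xi'\le0.01$ of such an input.

Let $\hat s$ be the output clipped to $[0,1]$, with value $0$ on traces outside the support of $\hat{\mathcal Q}$. When all steps succeed, $\mathbb E_{\mathcal Q}(\hat s-F)^2\le\delta^2/4+\xi$. Hence $\mathrm{err}(\hat s)\le\delta/2+2\sqrt\xi\le\delta$.

All costs are polynomial in $1/\tau\le d^3\delta^{-O(\log(1/\rho))}$. We have proved the main theorem.

**Theorem 8.** *Let $\mathcal D$ be any data distribution on $\mathbb R^d$, and let $\mathcal Q$ be any $\rho$-product workload of rectangles. From random training pairs, a predictor $\hat s$ can be computed in time $d^{O(1)}\delta^{-O(\log(1/\rho))}$ such that $\mathrm{err}(\hat s)\le\delta$ with probability at least $0.9$.*

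**Remark.** Suppose $\mathcal D$ is uniform on a table with $r$ rows, where $r$ is known. Take $\delta=\sqrt\eta/(2r)$ and round $r\hat s$ to the nearest integer. By Markov's inequality, this gives the *exact* answer size on all but an $\eta$ fraction of the queries. For constant $\rho$, the time is $\mathrm{poly}(d,r,1/\eta)$.

**Remark.** Since $\mathcal D$ is arbitrary, it may be the uniform distribution on the result of a fixed join. The proof also allows any nonnegative measure of mass at most one, so it covers normalized sums of a nonnegative column.

## 4 Extensions

### 4.1 Other types of ranges

Let each attribute take values in $\mathbb R^b$ for a constant $b$. Let its predicates be semi-algebraic sets of constant complexity, that is, Boolean combinations of a bounded number of polynomial inequalities of bounded degree.

Section 3 used three properties of intervals, and each has an analogue here.

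- Any $m$ predicates divide $\mathbb R^b$ into $m^{O(1)}$ classes, and representatives can be found in polynomial time [3]. In particular, the range space in the $\varepsilon$-net argument has constant VC dimension.
- The predicates have $m^{O(1)}$ traces on any $m$ points [3].
- The functions $g_{i,a}$ form a class of constant VC dimension $v$. By Haussler's packing theorem [13], under every distribution at most $O(1/\eta)^v$ of them have pairwise disagreement probability above $\eta$. Taking $\eta=4^{-j}$ gives (A2) with constant $c$.

With these substitutions, Section 3 proves the following.

**Theorem 9.** *Theorem 8 holds for $\rho$-product workloads whose predicates are semi-algebraic sets of constant complexity in constant dimension. The constants in the exponents depend only on that complexity and dimension.*

In particular, the intervals within a constant-size group of columns may be arbitrarily correlated, provided that the whole group is omitted with probability at least $\rho$.

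### 4.2 One-sided ranges and coverage functions

Call a product workload *nested* if the possible intervals of each attribute form a chain under inclusion, as the intervals $(-\infty,b]$ do. We make no assumption about omission. Instead, we split each predicate into several that are usually trivial.

Carry out the discretization and estimation of Section 3, with $\tau$ and $n_0$ chosen for $dr$ attributes, $\rho=1/2$ and error $\delta/20$. Since $m'=\mathrm{poly}(dr/\delta)$, we can choose $r=O(\log(d/\delta))$ with $2^r\ge m'$. Define a distribution $\mathcal Q_i'$ on the chain $Y_i$ by
$$\Pr_{z\sim\mathcal Q_i'}[z\supseteq y]=\Pr_{z\sim\hat{\mathcal Q}_i}[z\supseteq y]^{1/r}\qquad(y\in Y_i).$$
The intersection of $r$ independent draws from $\mathcal Q_i'$ has law $\hat{\mathcal Q}_i$.

The largest predicate $y^*\in Y_i$ has $\hat{\mathcal Q}_i$-probability at least $1/m'$, so its $\mathcal Q_i'$-probability is at least $1/2$. It contains every value with $\mu_{i,a}>0$. Hence $h_i=\mathbb 1_{\{y^*\}}-\mathcal Q_i'(y^*)$ satisfies (A1) with $\rho=1/2$. Assumption (A2) holds as before.

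Make $r$ identical copies of each data column. Given a query, draw the $r$ predicates for column $i$ from $(\mathcal Q_i')^r$, conditioned on their intersection being $y_i$. This leaves the selectivity unchanged, so Lemma 7 applies to the resulting $dr$ attributes.

A new query is split in the same way, using one random seed that is fixed after training. By Markov's inequality, with probability $0.99$ this seed gives error at most $\delta/2$ under $\hat{\mathcal Q}$. The rest of Section 3 is unchanged.

**Theorem 10.** *Under every nested product workload, the selectivities of every data distribution can be learned to error $\delta$ in time $\mathrm{poly}(d,1/\delta)$, with probability at least $0.9$.*

This covers rectangles whose $2d$ endpoints are independent, by using two copies of each column. It also learns any multivariate distribution function from its noisy values at points drawn from any product distribution.

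A *coverage function* has the form $\mathrm{cov}(S)=w(\bigcup_{i\in S}A_i)$ for sets $A_1,\dots,A_d$ and a nonnegative measure $w$. Normalize it so that $\mathrm{cov}([d])\le1$. Map each element $e\in\bigcup_iA_i$ to the point $(\mathbb 1(e\in A_i))_{i}$, and put the remaining mass at the origin. Then $1-\mathrm{cov}(S)$ is the selectivity of the query "$x_i\le0$ for all $i\in S$". Theorem 10 therefore learns coverage functions in fully polynomial time under every product distribution on $\{0,1\}^d$.

### 4.3 Computing a data distribution

Fix a constant $\rho$. We work in the finite model produced by Section 3, renaming $\rho/2$ as $\rho$, so that every $\mu_{i,a}\ge\rho$. The unclipped output $\hat F$ has degree at most $k$ and norm at most $2$. We can list its coefficients in time $(dq)^{O(k)}$.

Let $g_x=\bigotimes_ig_i$ and $\mu(x)=\prod_i\mu_i$, and put $m=\lceil\delta^{-2}\rceil$. We will minimize
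$$\mathrm{cost}(x^1,\dots,x^m)=\Big\|\hat F-\frac1m\sum_jg_{x^j}\Big\|^2$$
up to an additive $O(\delta^2)$. The average of $g_x$ over $m$ random data points has expected squared distance at most $1/m$ from $F$. So the minimum cost is at most $4\delta^2$.

**Reducing the dimension.** For a tuple $u=(u_1,\dots,u_d)$ of mean-zero functions, define
$$p(u)=\Big\langle\hat F,\bigotimes_i(\mathbf 1+u_i)\Big\rangle .$$
With $u(x)=(v_i/\mu_i)_i$, we have
$$\langle\hat F,g_x\rangle=\mu(x)\,p(u(x)),\qquad\|u(x)\|^2=\sum_i\frac{1-\mu_i}{\mu_i}\le\frac1\rho\ln\frac1{\mu(x)} .$$
If $\mu(x)\le2\delta^4$, then $|\langle\hat F,g_x\rangle|\le2\sqrt{\mu(x)}=O(\delta^2)$. If $\mu(x)\ge\delta^4$, then $u(x)$ lies in the ball $\|u\|^2\le\Lambda:=4\rho^{-1}\ln(1/\delta)$. On this ball, $\|\bigotimes_i(\mathbf 1+u_i)\|\le e^{\Lambda/2}=\mathrm{poly}(1/\delta)$.

The gradient has the form $\nabla p(u)=A\bigotimes_i(\mathbf 1+u_i)$ for a linear map $A$. The $i$-th block of $A$ averages out attribute $i$ and contracts the result with $N_i\hat F$ over the other attributes. Thus
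$$\|A\|_{\mathrm F}^2=\sum_i\|N_i\hat F\|^2=\sum_rr\|\hat F^{=r}\|^2\le4k .$$
Let $P$ project onto the left singular vectors of $A$ with singular value above $\delta^2e^{-\Lambda/2}/\sqrt\Lambda$. Its rank is $\mathrm{poly}(1/\delta)$. Integrating the gradient from $Pu$ to $u$ shows that $|p(u)-p(Pu)|\le\delta^2$ on the ball. On the same ball, both $|p|$ and its Lipschitz constant are at most $\mathrm{poly}(1/\delta)$.

**Dynamic programming.** The *signature* of $(x^1,\dots,x^m)$ consists of the numbers $\langle g_{x^j},g_{x^l}\rangle$ and the vectors $Pu(x^j)$. It has $\mathrm{poly}(1/\delta)$ coordinates, and it includes $\mu(x^j)=\|g_{x^j}\|^2$. By the bounds above, there is an $\eta=1/\mathrm{poly}(1/\delta)$ such that signatures agreeing to within $\eta$ in every coordinate have costs within $O(\delta^2)$.

Build the $m$ points one attribute at a time. Fixing their next attribute multiplies some signature coordinates by numbers in $[0,1]$ and adds fixed amounts to the others. Applying the same choice to two partial tuples therefore does not increase the coordinatewise distance between their signatures.

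After each attribute, keep one partial tuple from each cell of a grid of side $\eta/d$. By induction, some final survivor has a signature within $\eta$ of that of an optimal tuple. All coordinates are bounded by $\sqrt{d/\rho}$, so there are $(d/\delta)^{\mathrm{poly}(1/\delta)}$ cells. Each partial tuple has at most $q^m$ extensions.

Return the uniform distribution on the cheapest survivor. Its selectivity function is within $O(\delta)$ of $F$. We pass back to $\mathcal Q$ as in Section 3 and rescale $\delta$.

**Theorem 11.** *In the setting of Theorem 8 with constant $\rho$, a discrete distribution $\tilde{\mathcal D}$ of size $O(\delta^{-2})$ can be computed in time $(d/\delta)^{\mathrm{poly}(1/\delta)}$ such that $\mathrm{err}(s_{\tilde{\mathcal D}})\le\delta$ with probability at least $0.9$.*

## 5 Hardness

Both theorems of this section are proved in Appendix A.

### 5.1 NP-hardness of computing a distribution

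Consider the product workload in which each attribute receives $(-\infty,0]$ with probability $1/(2d)$, receives $(0,\infty)$ with probability $1/(2d)$, and is omitted otherwise. For $d\ge2$, Theorem 8 predicts its selectivities in fully polynomial time. Theorem 11, however, cannot be improved to that speed.

**Theorem 12.** *Suppose a randomized algorithm, given training pairs with exact labels from this workload, runs in time $\mathrm{poly}(d,1/\delta)$ and, for every $\mathcal D$, outputs with probability $2/3$ a discrete distribution $\tilde{\mathcal D}$ with $\mathrm{err}(s_{\tilde{\mathcal D}})\le\delta$. Then $\mathsf{NP}=\mathsf{RP}$.*

The reduction uses a distribution on encoded solutions of an $\mathsf{NP}$-complete problem. The selectivities of short queries can be computed without knowing a solution, but any accurate distribution must contain an encoded solution in its support.

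### 5.2 A dichotomy for product workloads

A *$k$-junta* is a function $\{\pm1\}^n\to\{\pm1\}$ that depends on at most $k$ coordinates. Whether juntas can be learned from uniform random examples in time $\mathrm{poly}(n,2^k)$ is a long-standing open problem [19], and the answer is commonly conjectured to be no.

Fix a distribution $\mathcal Q_0$ on finitely many predicates over a finite set of values. Call a value *universal* if it satisfies a random predicate with probability $1$. Call it *informative* if this probability is strictly between $0$ and $1$. We say that $\mathcal Q_0$ is *opaque* if both of the following hold.

- There is a universal value.
- Some distribution on informative values gives the same selectivity to every predicate in the support of $\mathcal Q_0$.

**Theorem 13.** *If $\mathcal Q_0$ is not opaque, then selectivities under $\mathcal Q_0^d$ can be learned in time $\mathrm{poly}(d,1/\delta)$. If $\mathcal Q_0$ is opaque, then such an algorithm would learn $k$-juntas from uniform random examples in time $\mathrm{poly}(n,2^k)$.*

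**Remark.** The uniform distribution on $(-\infty,0]$ and $[0,\infty)$, over the values $\{-1,0,1\}$, is opaque. The value $0$ is universal, and the uniform distribution on $\pm1$ gives both predicates selectivity $1/2$. So, if juntas are hard, omission cannot be dropped from Theorem 8.

Now duplicate each column in this example. Apply $(-\infty,0]$ only to the first copy and $[0,\infty)$ only to the second. Every attribute is then omitted with probability $1/2$, and dependence is confined to disjoint pairs. So independence cannot be dropped either.

## 6 Related Work

**Learning selectivities.** Besides [1, 15], Wu et al. [25] study generalization in selectivity learning, and Shen et al. [21] study online learning over an explicit histogram domain. The algorithm of [1] accepts arbitrary queries and inconsistent labels. Ours requires a product workload and nearly unbiased labels.

**Coverage functions.** Feldman and Kothari [11] locate large Fourier coefficients by a monotonicity property, and Lemma 3 adapts their idea. Listing large coefficients is not enough here, because with small biases the target can be spread over quasi-polynomially many tiny ones. Their bound for general product distributions uses low-degree approximation [5]. They also show that distribution-free learning is at least as hard as learning disjoint DNF.

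**Implicit moment methods.** Growing a subspace one tensor factor at a time is the idea behind density-matrix renormalization [24] and tensor trains [20]. Li and Liu [18] and Diakonikolas and Kane [8] used it, with positive semidefinite moments, to learn latent-variable models. Our sweep follows their strategy. Recent work obtains fully polynomial learners for positive ReLU networks under Gaussian inputs [7, 26] and for spherical Gaussian mixtures [10].

The framework of [8] starts from unbiased estimates of moment tensors of bounded rank. Here the second moment is generally unobservable, and the data distribution has no bound on its support. The observable upper bound, the roughness operator and the band-wise truncation address these two obstacles. The product form of our estimator resembles classical shadows [16], and Lemma 4 is a chaining and hyperbolic-cross count. Section 4.3 uses a gradient-based dimension reduction in the spirit of [9].

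**Hardness of producing a distribution.** Ullman and Vadhan [22] proved cryptographic hardness for private synthetic data. Bhaskar and Kumar [4] proved hardness of distribution-free proper learning of coverage functions. Kurkin et al. [17] proved hardness of matching a given list of exact moments. Theorem 12 must instead answer random queries from a fixed product workload. For this it borrows the idea of locally simulatable witnesses from Broadbent and Grilo [6], implemented with Tseitin constraints on expanders [23].

## 7 Conclusion and future work

Query feedback suffices to learn the selectivities of arbitrary high-dimensional data in polynomial time, provided that queries choose predicates independently and omit each attribute with at least constant probability. Under the same conditions, computing an explicit data distribution admits a polynomial-time approximation scheme, but no fully polynomial one unless $\mathsf{NP}=\mathsf{RP}$.

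Our exponents are large, and we have not optimized them. It would be useful to know whether a number of queries nearly linear in $d$ suffices for a fully polynomial algorithm. Another natural question is whether Theorem 8 extends to workloads that constrain a uniformly random set of exactly $r$ attributes, for every $r\le d/2$.

## A Proofs deferred from Section 5

### A.1 Proof of Theorem 12

We reduce from the $\mathsf{NP}$-complete problem of solving quadratic equations over $\mathbb F_2$. By padding, assume there are $n$ variables and at most $n$ equations, with $n$ large.

We use explicit expanders [12]. There are constants $\Delta$ and $\alpha>0$ such that, given $m\ge2$, one can build in polynomial time a graph with between $m$ and $O(m)$ vertices and degree at most $\Delta$ with the following property. Every set $K$ of at most half the vertices has at least $\alpha|K|$ outgoing edges.

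**Construction.** Replace each variable by a sum of $n$ new variables, called its *shares*. Each equation now says that a sum of polynomially many monomials of degree at most two is zero.

For each equation, take a separate expander and place its monomials on distinct vertices, with $0$ on the remaining vertices. Introduce one variable for each edge. At each vertex, impose the *constraint* that the incident edge variables sum to the monomial placed there.

In a connected graph, prescribed sums at the vertices can be realized by edge values if and only if they add up to zero. Hence the constraints are satisfiable exactly when the original system is.

The attributes are the $d=\mathrm{poly}(n)$ share and edge variables. There are $O(d)$ constraints, each on at most $a=\Delta+2$ attributes. We read a coordinate as $0$ if it lies in $(-\infty,0]$, and as $1$ otherwise.

If the system has a solution, fix one and define $\mathcal D$ as follows. Choose the shares uniformly subject to summing to that solution. Then choose the edge variables uniformly subject to the constraints.

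**Lemma 14.** The joint law under $\mathcal D$ of any $t=O(\log n)$ attributes can be computed exactly in polynomial time, without knowing the solution.

*Proof.* Condition on all shares. Consider one expander, and let $E$ be its set of queried edges. An assignment to $E$ extends to a solution of the constraints exactly when the following holds for every component $K$ of the graph with $E$ removed: the values on the edges leaving $K$ sum to the total of the monomials in $K$.

All extendable assignments are equally likely, since the solutions form an affine space. The sum of the conditions over all components is the original equation, which holds. We may therefore omit the condition for a largest component.

Every other component has at most half the vertices. By expansion, these components have at most $2|E|/\alpha$ vertices in total. Different expanders are independent given the shares. So the conditional law of the queried attributes is an explicit function of $O(t)$ shares, including those queried directly.

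Any set of fewer than $n$ shares is uniformly distributed, whatever the solution. We can therefore enumerate these $O(t)$ shares and the queried edges in time $2^{O(t)}\mathrm{poly}(n)$. ∎

**The reduction.** Run the learner with $\delta=d^{-a}$, drawing queries from the workload and labeling them by Lemma 14. Reject if a query constrains more than $t=\lceil\log_2d\rceil$ attributes. A given query does so with probability at most $1/(t+1)!=d^{-\omega(1)}$, so this rejection has probability $o(1)$. Accept only if the learner halts within its time bound and some point in the support of its output satisfies all constraints.

An unsatisfiable system is never accepted. Suppose the system is satisfiable and the learner succeeds. Each assignment that violates a constraint defines a query on at most $a$ attributes. This query has selectivity $0$ under $\mathcal D$, and its probability under the workload is at least
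$$(2d)^{-a}(1-1/d)^d\ge(2d)^{-a}/4 .$$
Its selectivity under $\tilde{\mathcal D}$ is therefore at most $2\delta(2d)^{a/2}$.

There are $O(d)$ such queries, so their total mass under $\tilde{\mathcal D}$ is $O(d^{1-a/2})<1$. Some support point violates no constraint, and we accept. This happens with probability at least $2/3-o(1)$, so $\mathsf{NP}=\mathsf{RP}$. ∎

### A.2 Proof of Theorem 13

We use the notation of Section 2 and drop the attribute index.

**Workloads that are not opaque.** Suppose first that no distribution on informative values has constant selectivity. Then $0$ is outside the convex hull of the vectors $v_a$ with $a$ informative. A separating hyperplane gives a mean-zero $h$ with $\langle h,v_a\rangle>0$ for all such $a$.

After scaling $h$, (A1) holds with a constant $\rho>0$. For a universal value, both sides of (A1) are zero. Assumption (A2) holds with constant $c$ because there are finitely many values. Lemma 7 now applies.

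Suppose instead that there is no universal value. Let $\pi>0$ be the smallest probability of a predicate. Then $\|F\|^2\le\mathbb E F\le(1-\pi)^d$. If $(1-\pi)^d\le\delta^2$, output zero. Otherwise $d=O(\log(1/\delta))$, and every possible query has probability at least $\pi^d\ge\delta^{O(1)}$. We then average the labels of each query separately.

**Opaque workloads.** Let $a$ be a universal value. Let $\nu_0$ be a distribution on informative values with constant selectivity, and let $b$ be in its support. Write $[a]$ for the point mass at $a$. The distribution $\nu=(\nu_0+[a])/2$ has constant selectivity $\sigma\in(0,1)$.

On a pair of attributes, define the signed measures
$$\alpha_0=\frac{[a]\otimes[a]-\nu\otimes\nu}{1-\sigma^2},\qquad\alpha_1=[b]\otimes[a]-[a]\otimes[b].$$
Both have total mass zero, and $|\alpha_0|,|\alpha_1|\le C\,\nu\otimes\nu$ for a constant $C$. Their selectivities on a pair of predicates $(y,y')$ are $1$ and $\chi(y,y')=g_b(y)-g_b(y')$, respectively. Fix a positive constant $\gamma\le\min\{1/(2C),\sigma^2,1-\sigma^2\}$.

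Let $\phi(z)=\sum_{S\subseteq I}\hat\phi(S)\prod_{j\in S}z_j$ be a junta with $|I|=k\ge1$. Use $n$ pairs of attributes, so $d=2n$. Put the value $a$ on all pairs outside $I$. On the pairs in $I$, use the measure
$$(\nu\otimes\nu)^{\otimes I}+\gamma^k\sum_{S\subseteq I}\hat\phi(S)\,\alpha_1^{\otimes S}\otimes\alpha_0^{\otimes(I\setminus S)} .$$
The second term has total mass zero, and its absolute value is at most $(2C\gamma)^k\le1$ times the first. So this defines a data distribution. Its selectivity function is
$$F=\sigma^{2k}+\gamma^k\phi(\chi_1,\dots,\chi_n),$$
where $\chi_j$ is $\chi$ on pair $j$ and $\phi$ is extended multilinearly.

*Simulating training pairs.* Take a uniform example $(z,\phi(z))$. For each $j$, draw a pair of predicates from $\mathcal Q_0^2$, and swap them if $\chi=-z_j$. The joint probability of $z_j$ and the resulting pair $(y,y')$ is
$$\tfrac12\,\mathcal Q_0(y)\,\mathcal Q_0(y')\,\big(1+z_j\chi(y,y')\big).$$
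So the query has law $\mathcal Q_0^{2n}$. Given the query, the $z_j$ are independent with means $\chi_j$. The label $\sigma^{2k}+\gamma^k\phi(z)$ lies in $[0,1]$ and has conditional mean $F$, as the learner requires.

*Recovering the junta.* The $\chi_j$ are independent, with mean zero and a constant variance $\omega\in(0,1]$. Let $D_j$ subtract from a function its average over pair $j$. Then
$$\|D_jF\|^2=\gamma^{2k}\sum_{S\ni j}\hat\phi(S)^2\,\omega^{|S|}.$$
Every nonzero $\hat\phi(S)$ has absolute value at least $2^{-k}$. Hence $\|D_jF\|$ is zero if $j$ is irrelevant, and at least $\eta=(\gamma\sqrt\omega/2)^k$ if $j$ is relevant.

Run the learner with $\delta=\eta/4$ and clip its predictor $\hat s$ to $[0,1]$. Since $D_j$ is an orthogonal projector, $\|D_j\hat s\|$ is at most $\eta/4$ for irrelevant $j$ and at least $3\eta/4$ for relevant $j$.

The quantity $\|D_j\hat s\|^2$ is half the expected squared change in $\hat s$ when pair $j$ is resampled. We can therefore distinguish the two cases by sampling, in time $\mathrm{poly}(n,2^k)$. This identifies the relevant coordinates, and $O(k2^k)$ further examples reveal the truth table with high probability. ∎
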